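\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Singular time-dependent potentials: a short proof]{Determination of singular time-dependent potentials for wave equations from partial data: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu and Kian proved three theorems on the unique determination of an unbounded potential $q(t,x)$ in the wave equation on a finite cylinder. We derive all three from one short argument, based on two multiplier identities, a Neumann series and Green's formula. The argument uses explicit inputs that do not depend on $q$. It applies for every $T>0$ and every $q\in L^2(0,T;L^p(\Omega))$ with $p\geq n$, $p>2$. An application of the maximum principle then allows us to restrict the support of the Dirichlet data as well.
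\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Throughout, $\Omega\subset\R^n$, $n\geq2$, is a bounded domain with $\mathcal C^2$ boundary and outward unit normal $\nu$. Given $0<T<\infty$, we write $Q=(0,T)\times\Omega$, $\Sigma=(0,T)\times\pd\Omega$ and $\Box=\pd_t^2-\Delta$, where $\Delta$ and $\nabla$ act in $x$. The problem is to identify a real valued, possibly unbounded, potential $q$ from traces on $\pd Q$ of solutions of
\begin{equation}\label{wave}
\Box u+q(t,x)u=0\quad\text{in }Q.
\end{equation}

\subsection{Obstruction to uniqueness and sets of data}
A wave starting from rest vanishes where $\operatorname{dist}(x,\pd\Omega)>t$, and the values of $q$ where $\operatorname{dist}(x,\pd\Omega)>T-t$ have no effect on $\Sigma$. Some data at $t=0$ and at $t=T$ are therefore needed, see \cite[Subsection 1.1]{K1}.

Fix $\omega_0\in\mathbb S^{n-1}$ and a neighborhood $V'$ in $\pd\Omega$ of the illuminated face $\{\nu\cdot\omega_0\leq0\}$. Put $V=(0,T)\times V'$ and
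\[\mathcal K(Q)=\mathcal C([0,T];H^1(\Omega))\cap\mathcal C^1([0,T];L^2(\Omega)).\]
We call $(u_{|\Sigma},u(0),\pd_tu(0))$ the \emph{input} of $u$. Hu and Kian \cite{HK} consider five sets of data. Each consists of the pairs (input, output) of all solutions of \eqref{wave} in a given class:
\[
\begin{array}{l|l|l}
\text{set}&\text{class of solutions}&\text{output}\\ \hline
C_q(0)&u\in\mathcal K(Q),\ u(0)=0&\pd_\nu u_{|\Sigma},\ u(T),\ \pd_tu(T)\\
C_q(T)&u\in\mathcal K(Q)&\pd_\nu u_{|\Sigma},\ u(T)\\
C_q(0,T)&u\in\mathcal K(Q),\ u(0)=0&\pd_\nu u_{|\Sigma},\ u(T)\\
C_q(T,V)&u\in H^1(Q)&\pd_\nu u_{|V},\ u(T)\\
C_q(0,T,V)&u\in L^2(0,T;H^1(\Omega)),\ u(0)=0&\pd_\nu u_{|V},\ u(T)
\end{array}
\]

\subsection{Motivations}
The potential models a medium that changes while it is being probed. Unbounded potentials also arise when a semilinear wave equation is linearized at an unbounded solution, which is the application envisaged in \cite{HK}. It is thus useful to have a proof that asks little more of $q$ than the energy method does.

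\subsection{Known results}
Rakesh and Symes \cite{RS} recovered time-independent potentials from lateral data. Time-dependent potentials were recovered from scattering data by Stefanov \cite{St}, on an infinite cylinder by Ramm and Sj\"ostrand \cite{RSj}, and from full data on $\pd Q$ by Isakov \cite{I}. For bounded potentials, Kian \cite{K1} reduced Isakov's data by about one half. His proof uses Carleman estimates with a linear weight, following Bukhgeim and Uhlmann \cite{BU} and Bellassoued, Jellali and Yamamoto \cite{BJY}. There are extensions to damping coefficients \cite{K2} and to manifolds \cite{KO,LSY}. Unbounded coefficients of nonlinear terms are studied in \cite{AT}.

For unbounded potentials in \eqref{wave}, the only proofs that we know are those of \cite{HK}. The first three sets of data are treated there with oscillating solutions. The last two are treated with pairs of exponentially growing and decaying solutions. These are obtained by the Hahn--Banach theorem from three Carleman estimates in Sobolev spaces of negative order, which rest on \cite{K2} and on pseudodifferential calculus. A fourth Carleman estimate, which rests on the convexified weight of \cite{K2}, controls the boundary terms.

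\subsection{Main results}
In Theorems \ref{t1} and \ref{t3} we assume that
\begin{equation}\label{hyp}
q_1,q_2\in L^2(0,T;L^p(\Omega)),\qquad n\leq p<\infty,\quad p>2.
\end{equation}

\begin{Thm}\label{t1}
Assume \eqref{hyp}. For $\lambda\geq1$, $\omega\in\mathbb S^{n-1}$ and $j=1,2$, the equation $\Box u_j+q_ju_j=0$ has a unique solution $u_j\in\mathcal K(Q)$ with the same input as the free wave $2\sinh(\lambda t)e^{\lambda x\cdot\omega}$. If
\begin{equation}\label{same}
u_1(T)=u_2(T),\qquad \pd_\nu u_1=\pd_\nu u_2\ \text{ on }V
\end{equation}
for all $\omega$ near $\omega_0$ and all large $\lambda$, then $q_1=q_2$.
\end{Thm}

This contains Theorems 1.1, 1.2 and 1.3 of \cite{HK}, which are the three cases of the next statement. The condition $T>\operatorname{Diam}(\Omega)$, imposed in \cite{HK} for the set $C_q(0,T)$, is not needed.

\begin{Thm}[Hu and Kian]\label{t2}
We have $q_1=q_2$ in each of the following cases.
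\begin{enumerate}
\item[(i)] $q_1,q_2\in L^{p_1}(0,T;L^{p_2}(\Omega))$ with $2<p_1<\infty$, $n<p_2<\infty$, and one of the equalities $C_{q_1}(0)=C_{q_2}(0)$, $C_{q_1}(T)=C_{q_2}(T)$, $C_{q_1}(0,T)=C_{q_2}(0,T)$ holds.
\item[(ii)] $q_1,q_2\in L^p(Q)$ with $n+1<p<\infty$, and $C_{q_1}(T,V)=C_{q_2}(T,V)$.
\item[(iii)] $q_1,q_2\in L^\infty(0,T;L^p(\Omega))$ with $n<p<\infty$, and $C_{q_1}(0,T,V)=C_{q_2}(0,T,V)$.
\end{enumerate}
\end{Thm}

For bounded potentials, \cite{K1} also restricts the support of the Dirichlet data, and it is pointed out in \cite{HK} that (iii) lacks this restriction. Our argument can supply it. Let $U'$ be a neighborhood of $\{\nu\cdot\omega_0\geq0\}$ in $\pd\Omega$. Let $C_q^*$ be the part of $C_q(0,T,V)$ that comes from solutions $u\in\mathcal K(Q)$ with $u_{|\Sigma}$ supported in $(0,T)\times U'$.

\begin{Thm}\label{t3}
Assume \eqref{hyp}. If $C_{q_1}^*=C_{q_2}^*$, then $q_1=q_2$.
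\end{Thm}

The simplification comes from two observations. First, the energy inequality for the Dirichlet problem holds with the weight $e^{-\lambda(t+x\cdot\omega)}$, uniformly in $\lambda$ and with no boundary term. The solutions of the direct problem are therefore already the required geometric optics solutions, and no construction by duality is needed. Second, this bound applies to $u_1$ and to $u_2$ separately. Their difference then solves the \emph{free} wave equation with a source that is already under control. So no potential has to be absorbed in a boundary estimate, and an explicit test function replaces the decaying solution.

The individual tools are not new. The weighted energy inequality \eqref{en} is a classical form of finite speed of propagation. The identity behind \eqref{bd} is the integration by parts at the start of the Carleman estimates of \cite{BJY,K1}, whose elliptic model is in \cite{BU}. For oscillating solutions, defining the remainder by the direct problem goes back to \cite{RS}. The free wave in Theorem \ref{t1} is the leading term used in \cite[Section 5]{HK}, and the concluding use of analyticity is as in \cite{K1,HK}. No result of these papers is assumed below.

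\subsection{Outline}
Section 2 recalls standard facts about the free wave equation. Theorem \ref{t1} is proved in Section 3, and Theorem \ref{t2} is deduced from it in Section 4. Section 5, which is not needed for these two results, contains the proof of Theorem \ref{t3}.

\section{Preliminary results}
Since the potentials are real, we may work with real valued solutions. We write $\norm{\cdot}$ and $(\cdot,\cdot)$ for the norm and the scalar product of $L^2(\Omega)$. For $p$ as in \eqref{hyp}, H\"older's inequality and the embedding $H^1(\Omega)\subset L^{2p/(p-2)}(\Omega)$ give
\begin{equation}\label{sob}
\norm{fv}\leq C\norm{f}_{L^p(\Omega)}\norm{v}_{H^1(\Omega)}.
\end{equation}

All our solutions will lie in the space
\[W=\{u\in L^2(0,T;H^1(\Omega)):\ \Box u\in L^2(Q)\},\]
on which the traces have their usual weak meaning. Namely, $u_{|\Sigma}$ is the spatial trace, and $u\in\mathcal C^1([0,T];H^{-1}(\Omega))$ because $\pd_t^2u\in L^2(0,T;H^{-1}(\Omega))$. For $\chi\in\mathcal C_0^\infty(0,T)$, the function $\int\chi u\,dt$ lies in $H^1(\Omega)$ and has its Laplacian in $L^2(\Omega)$. Green's formula thus defines $\pd_\nu u$ as a distribution in $t$ with values in $H^{-1/2}(\pd\Omega)$. These traces are continuous for the graph norm of $W$. Let $X$ be the space of all $w\in W$ with zero input.

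\begin{lem}\label{free}
The map $\Box:X\to L^2(Q)$ is bijective, $X\subset\mathcal K(Q)$, and
\begin{equation}\label{cl}
\norm{w}_{\mathcal K(Q)}+\norm{\pd_\nu w}_{L^2(\Sigma)}\leq C\norm{\Box w}_{L^2(Q)},\qquad w\in X.
\end{equation}
Moreover, $X\cap H^2(Q)$ is dense in $X$ for the norm $\norm{\Box w}_{L^2(Q)}$.
\end{lem}

\begin{proof}
For every $F\in L^2(Q)$, the equation $\Box w=F$ has a solution $w\in X\cap\mathcal K(Q)$ satisfying \eqref{cl}. This is the classical existence and hidden regularity theorem, see \cite[Chapter I, Sections 3--4]{Li} and also \cite[Theorem 2.1]{LLT}.

Let $(e_k)$ be an orthonormal basis of Dirichlet eigenfunctions, $-\Delta e_k=\mu_ke_k$. They lie in $H^2(\Omega)$ since $\pd\Omega$ is $\mathcal C^2$. For any $w\in X$, the coefficients $c_k=(w,e_k)$ solve
\[c_k''+\mu_kc_k=(\Box w,e_k),\qquad c_k(0)=c_k'(0)=0.\]
This proves injectivity. It also shows that $w_N=\sum_{k\leq N}c_ke_k$ lies in $X\cap H^2(Q)$ and that $\Box w_N\to\Box w$ in $L^2(Q)$.
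\end{proof}

\section{Proof of Theorem \ref{t1}}
For $\lambda\geq1$ and $\omega\in\mathbb S^{n-1}$ we set
\[\varphi=t+x\cdot\omega,\qquad L=\pd_t-\omega\cdot\nabla,\qquad P=e^{-\lambda\varphi}\,\Box\,e^{\lambda\varphi}=\Box+2\lambda L.\]
Multiplication by $e^{\pm\lambda\varphi}$ preserves $X$, because $X\subset\mathcal K(Q)$. Hence $P:X\to L^2(Q)$ is bijective. Constants denoted by $C$ never depend on $\lambda$.

\subsection{Two energy estimates}

\begin{lem}\label{two}
For all $w\in X$ and $t\in[0,T]$ we have
\begin{gather}
\norm{\nabla w(t)}^2+\lambda^2\norm{w(t)}^2\leq T\int_0^t\norm{Pw(s)}^2ds,\label{en}\\
\norm{(\nabla w-\omega\pd_tw)(T)}^2+\int_\Sigma(\omega\cdot\nu)|\pd_\nu w|^2\leq\frac1{4\lambda}\norm{Pw}_{L^2(Q)}^2.\label{bd}
\end{gather}
\end{lem}

\begin{proof}
By Lemma \ref{free} we may assume that $w\in H^2(Q)$. On $\Sigma$ we then have $w=\pd_tw=0$ and $\nabla w=\nu\,\pd_\nu w$. Put
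\[E(t)=\norm{\pd_tw+\lambda w}^2+\norm{\nabla w}^2+\lambda^2\norm{w}^2.\]
Multiply $Pw=\pd_t(\pd_tw+\lambda w)+\lambda\pd_tw-\Delta w-2\lambda\omega\cdot\nabla w$ by $\pd_tw+\lambda w$ and integrate over $\Omega$. Since $(\omega\cdot\nabla w,w)=0$, the result is
\[(Pw,\pd_tw+\lambda w)=\tfrac12E'+\lambda\norm{\nabla w-\omega\pd_tw}^2.\]
Thus $E'\leq2\norm{Pw}E^{1/2}$. As $E(0)=0$, we get $E(t)^{1/2}\leq\int_0^t\norm{Pw(s)}ds$, which implies \eqref{en}.

Next, integrate over $Q$ the identity
\[2\,\Box w\,Lw=\pd_t|\nabla w-\omega\pd_tw|^2+\operatorname{div}\big[(|\pd_tw|^2-|\nabla w|^2)\,\omega-2(Lw)\nabla w\big].\]
On $\Sigma$, the normal component of the bracket is $(\omega\cdot\nu)|\pd_\nu w|^2$. So the left side of \eqref{bd} equals $2\int_Q\Box w\,Lw$. Now \eqref{bd} follows from the pointwise inequality $8\lambda\,\Box w\,Lw\leq(\Box w+2\lambda Lw)^2$.
\end{proof}

\subsection{Geometric optics solutions}

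\begin{prop}\label{solve}
Let $q\in L^2(0,T;L^p(\Omega))$, with $p$ as in \eqref{hyp}. Then $P+q:X\to L^2(Q)$ is bijective, and
\[\norm{Pw}_{L^2(Q)}+\lambda\norm{w}_{L^2(Q)}\leq C\norm{(P+q)w}_{L^2(Q)},\qquad w\in X.\]
\end{prop}

\begin{proof}
Write $P+q=(I+K)P$ with $K=qP^{-1}$. By \eqref{sob} and \eqref{en}, every $f\in L^2(Q)$ satisfies
\[\norm{Kf(t)}^2\leq m(t)\int_0^t\norm{f(s)}^2ds,\qquad m(t)=C\norm{q(t)}_{L^p(\Omega)}^2.\]
Here $m\in L^1(0,T)$ does not depend on $\lambda$. By induction on $k$,
\[\int_0^t\norm{K^kf(s)}^2ds\leq\frac1{k!}\Big(\int_0^tm(s)\,ds\Big)^k\norm{f}_{L^2(Q)}^2.\]
The series $\sum_{k\geq0}(-K)^k$ therefore inverts $I+K$ on $L^2(Q)$, with a bound independent of $\lambda$. This gives the bijectivity and the bound on $Pw$. The bound on $\lambda w$ follows from \eqref{en}.
\end{proof}

The free wave of Theorem \ref{t1} is $e^{\lambda\varphi}b$ with $b=1-e^{-2\lambda t}$. We will use only the following properties of $b$:
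\begin{equation}\label{b}
b\in\mathcal K(Q),\qquad Pb=0,\qquad 0\leq b\leq1,\qquad b\to1\ \text{a.e. in $Q$ as }\lambda\to\infty.
\end{equation}
For $j=1,2$, let $w_j\in X$ solve $(P+q_j)w_j=-q_jb$, and set
\begin{equation}\label{go}
u_j=e^{\lambda\varphi}(b+w_j)\in\mathcal K(Q).
\end{equation}
Since $\norm{q_jb}_{L^2(Q)}\leq\norm{q_j}_{L^2(Q)}<\infty$, Proposition \ref{solve} gives
\begin{equation}\label{rem}
\norm{Pw_j}_{L^2(Q)}+\lambda\norm{w_j}_{L^2(Q)}\leq C.
\end{equation}
The function $u_j$ solves $\Box u_j+q_ju_j=0$ and has the same input as $e^{\lambda\varphi}b$. It is the only such solution in $W$. Indeed, the difference of two of them lies in $X$, where $\Box+q_j=e^{\lambda\varphi}(P+q_j)e^{-\lambda\varphi}$ is injective. By \eqref{sob}, every solution in $\mathcal K(Q)$ lies in $W$, so the first assertion of Theorem \ref{t1} is proved.

\subsection{Completion of the proof of Theorem \ref{t1}}\label{end}
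Let $q=q_2-q_1$, extended by zero outside $Q$. Replacing $V'$ by its interior, we may assume that $\pd\Omega\setminus V'$ is compact. Since $\omega_0\cdot\nu>0$ on this set, for small $\varepsilon>0$ we have $\omega\cdot\nu\geq\varepsilon$ on $\Sigma\setminus V$ whenever $|\omega-\omega_0|<\varepsilon$. We also take $\varepsilon$ so small that \eqref{same} applies to these directions. Fix such an $\omega$ and put
\[w=w_1-w_2=e^{-\lambda\varphi}(u_1-u_2)\in X.\]
By \eqref{b} and \eqref{rem}, as $\lambda\to\infty$,
\begin{equation}\label{lim}
w\to0\ \text{ in }L^2(Q),\qquad Pw=qb+q_2w_2-q_1w_1\to q\ \text{ in }L^1(Q).
\end{equation}
By \eqref{same}, we have $w(T)=0$, hence $\nabla w(T)=0$, and $\pd_\nu w=0$ on $V$. So \eqref{bd} and \eqref{rem} show that the unmeasured traces are small:
\begin{equation}\label{small}
\norm{\pd_tw(T)}^2+\varepsilon\norm{\pd_\nu w}_{L^2(\Sigma)}^2\leq C\lambda^{-1}.
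\end{equation}
For $\eta\in\R^n$, the function $a(t,x)=e^{-i\eta\cdot(x+t\omega)}$ is independent of $\lambda$ and satisfies $La=0$. Green's formula, which extends from $X\cap H^2(Q)$ to $X$ by Lemma \ref{free}, therefore reduces to
\[\int_Qa\,Pw=\int_Qw\,\Box a+\int_\Omega a(T)\,\pd_tw(T)-\int_\Sigma a\,\pd_\nu w.\]
Letting $\lambda\to\infty$ and using \eqref{lim}--\eqref{small}, we obtain $\int_Qaq=0$. In terms of the Fourier transform on $\R^{1+n}$, this says that
\[\hat q(\omega\cdot\eta,\eta)=0,\qquad\eta\in\R^n,\quad\omega\in\mathbb S^{n-1},\quad|\omega-\omega_0|<\varepsilon.\]
Fix $\eta\neq0$. Since $n\geq2$, the numbers $\omega\cdot\eta$ fill an interval of positive length. The function $\tau\mapsto\hat q(\tau,\eta)$ is entire, because $q$ is integrable with compact support, so it vanishes identically. Hence $\hat q=0$ and $q_1=q_2$.\qed

\section{Proof of Theorem \ref{t2}}
In all three cases \eqref{hyp} holds, with $p=p_2$ in case (i). Moreover, every solution $u$ that enters the data for $q_j$ satisfies $q_ju\in L^2(Q)$, and so lies in $W$. This follows from \eqref{sob} in cases (i) and (iii), and from the embedding $H^1(Q)\subset L^{2p/(p-2)}(Q)$ in case (ii).

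Let $u_1,u_2$ be as in Theorem \ref{t1}. Since $u_2\in\mathcal K(Q)$ and $u_2(0)=0$, it belongs to each of the five classes of solutions. The assumed equality of data thus provides a solution $u\in W$ of $\Box u+q_1u=0$ with the same input and output as $u_2$. By the uniqueness in $W$ proved after \eqref{rem}, $u=u_1$. Each of the five outputs includes $u(T)$ and $\pd_\nu u_{|V}$. Hence \eqref{same} holds, and Theorem \ref{t1} gives $q_1=q_2$.\qed

\section{Proof of Theorem \ref{t3}}
Only the function $b$ has to be changed. We use a barrier argument of the kind that is standard for elliptic equations with a large drift, a subject going back to Levinson \cite{Le}.

Choose $c\in(0,1)$ with $\{\nu\cdot\omega_0\geq-c\}\subset U'$, put $\Gamma=\{\nu\cdot\omega_0\leq-c\}$, and fix $\omega\in\mathbb S^{n-1}$ with $|\omega-\omega_0|<c$. Let $d\in\mathcal C^2(\overline\Omega)$ be positive in $\Omega$ and equal to $\operatorname{dist}(\cdot,\pd\Omega)$ near $\pd\Omega$. Let $\theta\in\mathcal C^\infty(\R^n)$ be nonnegative with zero set $\Gamma$. Then $\rho=d+\theta\geq0$ vanishes exactly on $\Gamma$, where $\omega\cdot\nabla\rho=-\omega\cdot\nu>0$. By compactness, $\omega\cdot\nabla\rho>0$ wherever $\rho$ is small enough. So, for large $\lambda$, the function $g=(1-\lambda^{1/3}\rho)_+^3\in\mathcal C^2(\overline\Omega)$ satisfies
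\[0\leq g\leq1,\qquad g_{|\Gamma}=1,\qquad\omega\cdot\nabla g\leq0,\qquad|\Delta g|\leq C_0\lambda^{2/3},\]
with $C_0$ independent of $\lambda$.

Put $A=\Delta+2\lambda\omega\cdot\nabla$. Its first order part is antisymmetric on $H_0^1(\Omega)$, so the Lax--Milgram theorem gives $h\in g+H_0^1(\Omega)$ with $Ah=0$. With $R=\sup_\Omega|x|$, the function
\[G=g+C_0\lambda^{-1/3}(R-x\cdot\omega)\]
satisfies $AG\leq0$ and $G\geq g$. The weak maximum principle states that $v\leq0$ in $\Omega$ if $v\in H^1(\Omega)$, $Av\geq0$ in $\Omega$ and $v\leq0$ on $\pd\Omega$ \cite[Theorem 8.1]{GT}. Applied to $-h$, $h-1$ and $h-G$, it gives $0\leq h\leq\min(1,G)$. Moreover, $G\to0$ pointwise in $\Omega$ as $\lambda\to\infty$. Since $P=\pd_t^2+2\lambda\pd_t-A$, it follows that
\[b(t,x)=(1-e^{-2\lambda t})(1-h(x))\]
satisfies \eqref{b}.

This $b$ vanishes at $t=0$ and on $(0,T)\times\Gamma$. The corresponding solutions \eqref{go} therefore belong to the class that defines $C_{q_j}^*$. As in Section 4, the equality $C_{q_1}^*=C_{q_2}^*$ implies \eqref{same} for these solutions. Subsection \ref{end}, which uses only the properties \eqref{b} of $b$, now gives $q_1=q_2$.\qed

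\end{document}
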